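\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Odd-degree rigidity by degeneration]
{Odd-Degree Rigidity of Complete Flag Varieties by Degeneration}
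\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M15; Secondary 14J45, 14D06, 57R20}
\keywords{Fano manifold, complete flag variety, maps of odd degree,
Serre relations, Rees algebra, local rigidity}

\begin{document}

\begin{abstract}
Let $F$ be a complete flag variety. Watanabe proved that $F$ is the only
smooth Fano variety of its dimension and Picard number that maps
continuously to $F$ with odd degree. We give a shorter proof of this
theorem and of the numerical characterization of complete flags on which
it rests. The proof does not use the recognition theorem of Occhetta,
Sol\'a Conde, Watanabe and Wi\'sniewski.

Instead, we filter the anticanonical ring of the Fano variety by an order
of vanishing at one point. The associated graded ring is the anticanonical
ring of a complete flag variety, and local rigidity of the latter gives an
isomorphism. The parity of the Cartan integers then determines the type.
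\end{abstract}

\maketitle

\section{Introduction}

By a \emph{complete flag variety} we mean the variety $F=G/B$ of Borel
subgroups of a connected semisimple complex algebraic group $G$. We denote
the Picard number by $\rho$. A continuous map $f:X\to F$ between smooth
complex projective varieties of equal dimension has \emph{degree} $d$ if
$f_*[X]=d[F]$ in integral homology. The purpose of this paper is to give a
simpler proof of the following theorem.

\begin{theorem}[{Watanabe \cite[Theorem~1.1]{Watanabe}}]\label{thm:odd}
Suppose that a smooth Fano variety $X$ and a complete flag variety $F$ have
equal dimensions and equal Picard numbers, and that some continuous map
$f:X\to F$ has odd degree. Then $X\cong F$. In particular, $X\cong F$ for
every smooth Fano variety $X$ of the homotopy type of $F$.
\end{theorem}

Write $N^k(X)_\RR$ for the space of numerical classes of real cycles of
codimension $k$. A \emph{definite quadratic relation} on $X$ is a
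positive-definite element of the kernel of the product map
$\Sym^2N^1(X)_\RR\to N^2(X)_\RR$. After diagonalization it reads
\begin{equation}\label{eq:relation}
 D_1^2+\cdots+D_r^2=0\quad\text{in }N^2(X)_\RR,
\end{equation}
where $D_1,\ldots,D_r$ is a basis of $N^1(X)_\RR$. The pseudoindex
$\iota_X$ of a Fano variety is the least value of $-K_X\cdot C$ on rational
curves $C$. Along the way we reprove the second main result of
\cite{Watanabe}.

\begin{theorem}[{Watanabe \cite[Theorem~1.2]{Watanabe}}]\label{thm:numerical}
For a smooth Fano variety $X$ of positive dimension, each of the following
conditions implies the other two.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X$ is isomorphic to some $G/B$.
\item $X$ has a definite quadratic relation, and $\iota_X\geq2$.
\item $X$ has a definite quadratic relation, and $-K_X\in2\Pic(X)$.
\end{enumerate}
\end{theorem}

We keep the observation of \cite{Watanabe} that (2) forces the elementary
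contractions of $X$ to be smooth $\PP^1$-fibrations. At that point
\cite{Watanabe} quotes the recognition theorem of \cite{OSWW,OSW}, whose
proof reconstructs $X$ from Bott--Samelson varieties and treats type $F_4$
separately; see \cite{GSB} for an extension to arbitrary base schemes. We
replace this theorem by a short argument that is the same for all types.
It starts from the fact that a section of $\cO_{\PP^1}(m)$ satisfies a
linear differential equation of order $m+1$. Applied along the fibrations,
this fact produces, up to terms of lower order, both Serre's relations and
the relations defining an irreducible representation. As a result $X$
degenerates to a complete flag variety. Since the latter has no nontrivial
small deformations, it is isomorphic to $X$.

For Theorem~\ref{thm:odd} we follow \cite{Watanabe} in using Wu's formula
and the polynomial $D\mapsto D^{\dim X}$. The simplification here is that
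\eqref{eq:relation} puts the root systems of $X$ and $F$ in one Euclidean
space. Their simple roots then differ by odd factors, and the Cartan
matrices can be compared directly. This makes the reconstruction of the
Coxeter graph and the count of coroots modulo two in
\cite[\S3, Steps~6--7]{Watanabe} unnecessary.

\section{Quadratic relations and root systems}\label{sec:roots}

We work over $\CC$. Varieties are irreducible and reduced, and line bundles
are written additively. Our references are \cite{KM} for the cone and
contraction theorems and \cite{Humphreys} for root systems, which are
always reduced. A \emph{smooth $\PP^1$-fibration} is a smooth projective
morphism all of whose fibers are $\PP^1$. If $X$ is a smooth Fano variety,
then $\Pic(X)=H^2(X,\ZZ)$ is free of rank $\rho(X)$
\cite[Proposition~2.1.2]{IP}.

In this section and the next, $X$ is a smooth Fano variety of dimension
$n>0$ with $\iota_X\geq2$ on which \eqref{eq:relation} holds. We give
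$V=N^1(X)_\RR$ the inner product for which $D_1,\ldots,D_r$ is orthonormal.
For $0\neq\alpha\in V$ we put
$\alpha^\vee(D)=2(D,\alpha)/(\alpha,\alpha)$.

\begin{proposition}\label{prop:fibration}
The contraction $\pi:X\to Y$ of any extremal ray is a smooth
$\PP^1$-fibration. If $\Gamma$ is a fiber and $\alpha=-K_{X/Y}$, then
$D\cdot\Gamma=\alpha^\vee(D)$ for all $D\in V$.
\end{proposition}

\begin{proof}
Let $A$ be a $\pi$-ample class. As $\pi^*N^1(Y)_\RR$ is a hyperplane of
$V$, we can write $D_k=t_kA+\pi^*M_k$. Put $c=\sum t_k^2>0$ and
$M=\sum t_kM_k$. Then \eqref{eq:relation} becomes
\begin{equation}\label{eq:expanded}
 cA^2+2A\cdot\pi^*M+\sum_k(\pi^*M_k)^2=0.
\end{equation}
The left side would be positive on a surface contained in a fiber, so all
fibers have dimension at most one. By the theorem of Ando and Wi\'sniewski
on such contractions (\cite{Ando}, \cite[Theorem~1.2]{Wisniewski}; see also
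\cite[Theorem~4.1]{AW}), $Y$ is smooth and $\pi$ is either a conic bundle
or the blow-up of a smooth subvariety of codimension two. A singular conic,
or a nontrivial fiber of the blow-up, would contain a rational curve of
anticanonical degree one. Hence $\pi$ is a smooth $\PP^1$-fibration.

Now take $A=\alpha$. Let $C$ be the normalization of a curve in $Y$. On the
ruled surface $S=X\times_YC$ we have $\alpha^2=K_{S/C}^2=0$, so
\eqref{eq:expanded} gives $4M\cdot C=0$. Thus $M=0$, that is,
$\sum t_kD_k=c\alpha$. It follows that
$D_k\cdot\Gamma=2t_k=2c(D_k,\alpha)$, and so $D\cdot\Gamma=2c(D,\alpha)$
for all $D$. Taking $D=\alpha$ gives $c=1/(\alpha,\alpha)$.
\end{proof}

The bound on the fibers in this proof is
\cite[Proposition~2.1]{Watanabe}. The next lemma contains the two facts
about $\PP^1$-fibrations that we shall use.

\begin{lemma}\label{lem:jets}
Let $\pi:Z\to Y$ be a smooth $\PP^1$-fibration of possibly singular
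projective varieties. Let $\alpha=T_{Z/Y}$, and let $L$ be a line bundle of
degree $m\geq0$ on the fibers.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\chi(Z,L)=-\chi(Z,L-(m+1)\alpha)$.
\item Near a point $z\in Z$, trivialize $L$ and choose a vector field $\xi$
generating $T_{Z/Y}$. There are $h_0,\ldots,h_m\in\cO_{Z,z}$ such that
\[
 \xi^{m+1}u=\sum_{k=0}^mh_k\,\xi^ku
 \qquad\text{for all }u\in(\pi_*L)_{\pi(z)}\subset\cO_{Z,z}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\pi_*L$ is a vector bundle with fibers $H^0(\PP^1,\cO(m))$, and
$R^1\pi_*L=0$. The bundle $J$ of $m$-jets of $L$ along the fibers also has
rank $m+1$, and is filtered with quotients $L-k\alpha$, $0\leq k\leq m$. A
nonzero section of $\cO_{\PP^1}(m)$ vanishes to order at most $m$ at any
point. Therefore the Taylor map $\pi^*\pi_*L\to J$ is an isomorphism.

Since $\chi(L)=\chi(\pi_*L)=\chi(\pi^*\pi_*L)=\chi(J)$, we get
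$\sum_{k=1}^m\chi(L-k\alpha)=0$. The same identity for $L+\alpha$ reads
$\sum_{k=0}^{m+1}\chi(L-k\alpha)=0$. Subtracting gives (i).

If $u_0,\ldots,u_m$ is a basis of $(\pi_*L)_{\pi(z)}$, the isomorphism says
that the Wronskian matrix $(\xi^ku_l)_{0\leq k,l\leq m}$ is invertible over
$\cO_{Z,z}$. So we can choose the $h_k$ to make (ii) hold for
$u_0,\ldots,u_m$. It then holds for all $u$, since $\xi$ is $\cO_Y$-linear.
\end{proof}

Let $\pi_i:X\to Y_i$ be the contractions of the extremal rays, with fibers
$\Gamma_i$, and put
\[
 \alpha_i=-K_{X/Y_i},\qquad
 c_{ij}=\alpha_j\cdot\Gamma_i=\alpha_i^\vee(\alpha_j),\qquad
 \varrho=-\tfrac12K_X.
\]
Note that $\alpha_i^\vee(\varrho)=1$ for every $i$.

\begin{proposition}\label{prop:roots}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $\alpha_i$ form a base of a root system $\Phi=\Phi_X$ in $V$.
\item $\Phi$ has $n$ positive roots, and the set $\{D\in V:D^n=0\}$ is the
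union of its reflecting hyperplanes. Moreover $h^0(X,-mK_X)=(2m+1)^n$ for
$m\geq0$.
\item If a closed subvariety $Z\subset X$ satisfies
$Z=\pi_i^{-1}(\pi_i(Z))$ for every $i$, then $Z=X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $i\neq j$ the map $d\pi_i:T_{X/Y_j}\to\pi_i^*T_{Y_i}$ is nonzero,
because $\pi_i$ does not contract $\Gamma_j$. Its target is trivial on the
fibers of $\pi_i$, so restricting to a general one gives $c_{ij}\leq0$.
Vectors in an open half-space, here $(\,\cdot\,,\varrho)>0$, with pairwise
nonpositive inner products are linearly independent
\cite[\S10.1]{Humphreys}. The $\alpha_i$ also span $V$, since the
$\Gamma_i$ span its dual. Thus $(c_{ij})$ is a Cartan matrix with
positive-definite symmetrization, which proves (i). By Kleiman's criterion,
the fundamental chamber is the ample cone.

Let $W$ be the Weyl group, $N=|\Phi^+|$, and
$\Delta(D)=\prod_{\alpha\in\Phi^+}(D,\alpha)$. Call a polynomial on $V$
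\emph{skew} if every simple reflection changes its sign. The polynomial
$\Delta$ is skew. Any skew polynomial vanishes on all reflecting
hyperplanes and is therefore divisible by $\Delta$.

Let $Z$ be as in (iii). The function $L\mapsto\chi(Z,L|_Z)$ on $\Pic(X)$
extends to a polynomial of degree $\dim Z$ on $V$. Put
$p_Z(D)=\chi(Z,D-\varrho)$. Lemma~\ref{lem:jets}(i) for $Z\to\pi_i(Z)$
gives
\[
 p_Z(D)=-p_Z\bigl(D-\alpha_i^\vee(D)\alpha_i\bigr)
\]
whenever $D=L+\varrho$ with $L\in\Pic(X)$ and $L\cdot\Gamma_i\geq0$. These
points are Zariski dense, so $p_Z$ is skew and $\dim Z\geq N$.

We claim that $n=N$. The polynomial $v(D)=D^n$ is skew, since $v/n!$ is the
leading form of $p_X$. Its Laplacian is $n(n-1)D^{n-2}\cdot\sum D_k^2=0$.
The Laplacian of $\Delta$ vanishes too, being skew of degree less than $N$.
The product $v\Delta$ is $W$-invariant and positive on the ample cone, so
its integral over the unit sphere is positive. Homogeneous harmonic
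polynomials of different degrees are orthogonal on the sphere. Hence $n=N$,
and (iii) follows.

Comparing degrees and using $\chi(X,\cO_X)=1$, we now obtain
$p_X=\Delta/\Delta(\varrho)$. So $v$ is a nonzero constant multiple of
$\Delta$, and Kodaira vanishing gives
$h^0(X,-mK_X)=p_X((2m+1)\varrho)=(2m+1)^n$.
\end{proof}

The root system and the formula for $p_X$ come from \cite[\S2]{OSWW}, and
Lemma~\ref{lem:jets}(i) goes back to Demazure \cite{Demazure}. The
quadratic relation shortens the argument, because it supplies the invariant
inner product and makes $D^n$ harmonic.

\section{Orders of vanishing and degeneration}\label{sec:degeneration}

Let $G$ be the simply connected group with root system $\Phi$, and put
$F_\Phi=G/B$. We first recall the classical description of its
anticanonical ring. Let $\cA=\bigoplus_k\cA_k$ be the free associative
$\CC$-algebra on $y_1,\ldots,y_r$, graded by the length of words. Let $U$
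be the unipotent radical of a Borel subgroup opposite to $B$, viewed as the
big cell of $F_\Phi$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item By Serre's theorem, the enveloping algebra $\cU$ of
$\operatorname{Lie}U$ is the quotient of $\cA$ by the two-sided ideal
generated by
\[
 S_{ij}=(\ad y_i)^{1-c_{ij}}y_j\qquad(i\neq j);
\]
see \cite[Theorems~1.2 and~9.11]{Kac}. Let $\cU$ act on the polynomial ring
$\CC[U]$ by left-invariant differential operators. The pairing
$(\varphi,w)\mapsto(w\varphi)(1)$ identifies $\CC[U]$ with the graded dual
of $\cU$.
\item The irreducible representation of highest weight $2m\varrho$ is
\[
 E_m=\cU\Big/\sum_i\cU\,y_i^{2m+1},
\]
and its dimension is $(2m+1)^{|\Phi^+|}$
\cite[\S\S21.4, 24.3]{Humphreys}.
\item The subspace $E_m^*\subset\CC[U]$ consists of the matrix coefficients
of a highest weight vector. By the Borel--Weil theorem it is
$H^0(F_\Phi,-mK_{F_\Phi})$, written in a $U$-invariant trivialization over
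the big cell. Thus $F_\Phi=\Proj\bigoplus_{m\geq0}E_m^*$, with products
taken in $\CC[U]$.
\end{enumerate}

We imitate the pairing of (a) on $X$. Fix any point $x\in X$, put
$\cO=\cO_{X,x}$, and choose vector fields $\xi_i$ generating $T_{X/Y_i}$
near $x$. Let $\cA$ act on $\cO$ by $y_i\mapsto\xi_i$. For $k\in\ZZ$ set
\[
 I^k=\{u\in\cO:(wu)(x)=0\text{ for all words $w$ of length less than }k\}.
\]
Thus $I^k=\cO$ for $k\leq0$, $I^1$ is the maximal ideal, and
$\xi_iI^k\subset I^{k-1}$. For $k\geq0$ the map
\[
 \sigma_k:I^k\longrightarrow\cA_k^*,\qquad\sigma_k(u)(w)=(wu)(x),
\]
has kernel $I^{k+1}$. We also trivialize $-K_X$ near $x$, so that each
$R_m=H^0(X,-mK_X)$ becomes a subspace of $\cO$.

\begin{lemma}\label{lem:symbol}
We have $I^kI^l\subset I^{k+l}$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $\sigma_k$ embed the algebra
$\gr\cO=\bigoplus_kI^k/I^{k+1}$ in $\CC[U]$.
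\item $\sigma_k(R_m\cap I^k)\subset E_m^*$ for all $k,m\geq0$.
\item $\bigcap_kI^k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a word $w$, the Leibniz rule reads $w(uv)=\sum(w_1u)(w_2v)$, summed
over all divisions of $w$ into two complementary subsequences. It gives
$I^kI^l\subset I^{k+l}$; in particular the $I^k$ are ideals. Consequently
\begin{equation}\label{eq:lower}
 \text{an $\cO$-linear combination of words of length $<e$ maps $I^k$ into
 $I^{k-e+1}$.}
\end{equation}

(i) Fix $i\neq j$ and put $q=-c_{ij}\geq0$. Let
$g\in\cO_{Y_i,\pi_i(x)}\subset\cO$. The restriction of $dg$ to $T_{X/Y_j}$
is a section of $T_{X/Y_j}^*$ over the preimage of a neighborhood of
$\pi_i(x)$. This line bundle has degree $q$ on $\Gamma_i$, and in the frame
dual to $\xi_j$ the section is the function $\xi_jg$. By
Lemma~\ref{lem:jets}(ii),
\[
 \xi_i^{q+1}\xi_jg=\sum_{l=0}^qh_l\,\xi_i^l\xi_jg,
\]
with $h_l\in\cO$ independent of $g$. Since $\xi_ig=0$, we have
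$\xi_i^l\xi_jg=((\ad\xi_i)^l\xi_j)g$ for every $l$. Hence the vector field
\[
 (\ad\xi_i)^{q+1}\xi_j-\sum_{l=0}^qh_l\,(\ad\xi_i)^l\xi_j
\]
kills every such $g$, and so it lies in $\cO\xi_i$. This shows that
$S_{ij}\in\cA_{q+2}$ acts on $\cO$ as an $\cO$-linear combination of words
of length less than $q+2$. By \eqref{eq:lower}, any product
$w'S_{ij}w''\in\cA_k$, with $w',w''$ words, maps $I^k$ into $I^1$. So
$\sigma_k(u)$ vanishes on these products, and $\sigma_k(u)\in\CC[U]$ by
(a). The Leibniz rule has the same form on $X$ and on $U$, whence
$\sigma_{k+l}(uv)=\sigma_k(u)\sigma_l(v)$ for $u\in I^k$ and $v\in I^l$.

(ii) Let $u\in R_m\cap I^k$. As $-mK_X\cdot\Gamma_i=2m$,
Lemma~\ref{lem:jets}(ii) and \eqref{eq:lower} give
$\xi_i^{2m+1}u\in I^{k-2m}$. Hence $\sigma_k(u)$ vanishes on every word of
length $k$ ending in $y_i^{2m+1}$. By (b) it lies in $E_m^*$.

(iii) By (i), $\gr\cO$ is a domain, so $\mathfrak p=\bigcap_kI^k$ is a
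prime ideal. Let $Z\subset X$ be the corresponding closed subvariety
through $x$. Since $\xi_i\mathfrak p\subset\mathfrak p$, the field $\xi_i$
is tangent to $Z$ near $x$. It does not vanish there and is killed by
$d\pi_i$. By generic smoothness, $\pi_i|_Z$ is not generically finite, so
$Z=\pi_i^{-1}(\pi_i(Z))$. This holds for every $i$, and
Proposition~\ref{prop:roots}(iii) gives $Z=X$.
\end{proof}

\begin{theorem}\label{thm:recognition}
The variety $X$ is isomorphic to $F_\Phi$.
\end{theorem}

\begin{proof}
Filter $R=\bigoplus_{m\geq0}R_m$ by the subspaces $R_m\cap I^k$. For each
$m$ these vanish for large $k$, by Lemma~\ref{lem:symbol}(iii). Hence
Proposition~\ref{prop:roots}(ii) and (b) give
\[
 \dim\gr R_m=\dim R_m=(2m+1)^n=\dim E_m^*.
\]
The injections $\gr R_m\to E_m^*$ of Lemma~\ref{lem:symbol} are therefore
bijective, and $\gr R\cong\bigoplus_mE_m^*$ as graded algebras.

Consider the Rees algebra
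\[
 \cR=\bigoplus_{m\geq0}\bigoplus_{k\in\ZZ}(R_m\cap I^k)\,t^{-k}
 \subset R[t,t^{-1}],
\]
graded by $m$. It is torsion-free over $\CC[t]$, with $\cR/t\cR=\gr R$ and
$\cR[t^{-1}]=R[t,t^{-1}]$. Lifts of finitely many bihomogeneous generators
of $\gr R$ generate it over $\CC[t]$, by descending induction on $k$ for
each $m$. Thus $\Proj\cR\to\mathbb A^1$ is flat and projective. Its fiber
over $0$ is $F_\Phi$ by (c), and every other fiber is $X$. In particular
the family is smooth.

Bott's theorem gives $H^1(F_\Phi,T_{F_\Phi})=0$ \cite[Theorem~VII]{Bott}.
In a smooth proper family, a fiber $M$ with $H^1(M,T_M)=0$ is isomorphic to
all nearby fibers \cite{FN}. Hence $X\cong F_\Phi$.
\end{proof}

The $I^k$ define the nonholonomic order of vanishing familiar from
sub-Riemannian geometry \cite{Bellaiche}, and $\gr R_m$ is a weighted
analogue of a system of fundamental forms; compare \cite{FH,LR}. Serre's
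relations were applied to distributions on Fano manifolds by Li \cite{Li},
who identifies their symbol algebras in certain deformation problems and
then appeals to the theory of parabolic geometries. Here the dimension
count and the Rees algebra take the place of that theory.

Conversely, every complete flag variety $F$ is Fano, and $-K_F$ is twice
the line bundle attached to the sum of the fundamental weights. By Borel's
theorem \cite{Borel}, the Weyl-invariant elements of $\Sym^2H^2(F,\RR)$ map
to zero in $H^4(F,\RR)$. If $D_1,\ldots,D_r$ is an orthonormal basis of
$H^2(F,\RR)$ for a Weyl-invariant inner product, we therefore have
\begin{equation}\label{eq:flag}
 -K_F\in2\Pic(F),\qquad D_1^2+\cdots+D_r^2=0\quad\text{in }H^4(F,\RR).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}]
The implication (1)$\Rightarrow$(3) follows from \eqref{eq:flag}, and
(3)$\Rightarrow$(2) is immediate. Theorem~\ref{thm:recognition} gives
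(2)$\Rightarrow$(1).
\end{proof}

\section{Maps of odd degree and Cartan matrices}\label{sec:odd}

We need one case of Wu's formula. If $M$ is a compact complex manifold of
dimension $n$ and $b\in H^{2n-2}(M,\ZZ)$, then, after reduction modulo two,
\begin{equation}\label{eq:wu}
 \Sq^2b=c_1(M)\,b\quad\text{in }H^{2n}(M,\ZZ/2\ZZ);
\end{equation}
see \cite[Theorem~11.14 and Problem~14-B]{MS}.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $n$ be the common dimension, which we may assume positive. Let $r$ be
the common Picard number and $d=\deg f$. For $M=X,F$ write
$P_M=\Pic(M)=H^2(M,\ZZ)$.

\smallskip\noindent
\emph{Step 1: the lattices and the anticanonical class.}
Take a basis $\omega_1,\ldots,\omega_r$ of $P_F$. Poincar\'e duality
provides $b_j\in H^{2n-2}(F,\ZZ)$ with $\int_F\omega_ib_j=\delta_{ij}$.
Then $\int_Xf^*\omega_i\,f^*b_j=d\,\delta_{ij}$. So the $r$ classes
$f^*\omega_i$ form a basis of $H^2(X,\RR)$, and
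\begin{equation}\label{eq:expansion}
 dD=\sum_i\Bigl(\int_XD\,f^*b_i\Bigr)f^*\omega_i\qquad(D\in P_X).
\end{equation}
Identifying $H^2(F,\RR)$ with $V=H^2(X,\RR)$ by $f^*$, we obtain
\begin{equation}\label{eq:lattices}
 dP_X\subset P_F\subset P_X.
\end{equation}
By \eqref{eq:wu}, the naturality of $\Sq^2$, and \eqref{eq:flag}, we have
modulo two
\[
 c_1(X)\,f^*b_i=\Sq^2f^*b_i=f^*\Sq^2b_i=f^*(c_1(F)\,b_i)=0.
\]
So for $D=c_1(X)$ all coefficients in \eqref{eq:expansion} are even. As $d$
is odd, $-K_X\in2P_X$.

\smallskip\noindent
\emph{Step 2: two root systems in one Euclidean space.}
The relation \eqref{eq:flag} pulls back to $H^4(X,\RR)$, and hence holds
numerically on $X$. Thus Sections~\ref{sec:roots}
and~\ref{sec:degeneration} apply to both $X$ and $F$, with the same inner
product on $V$. By Theorem~\ref{thm:recognition}, it suffices to show that
$\Phi_X\cong\Phi_F$.

Since $\int_XD^n=d\int_FD^n$, Proposition~\ref{prop:roots}(ii) shows that
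$\Phi_X$ and $\Phi_F$ have the same reflecting hyperplanes. Let
$(\alpha_i)$ and $(\beta_i)$ be their respective bases for one common
chamber. Both consist of inward normals to the walls, so we can number them
with
\[
 \beta_i=a_i\alpha_i,\qquad\alpha_i^\vee=a_i\beta_i^\vee,\qquad a_i>0.
\]

\smallskip\noindent
\emph{Step 3: the Cartan integers.}
For $M=X,F$, every coroot of $\Phi_M$ maps $P_M$ onto $\ZZ$. Indeed, the
coroots $D\mapsto D\cdot\Gamma_i$ are integral and take the value $1$ at
$-K_M/2\in P_M$. The others are their translates under the Weyl group,
which preserves $P_M$. Applying $\alpha_i^\vee$ to \eqref{eq:lattices}
therefore gives $d\ZZ\subset a_i\ZZ\subset\ZZ$. Hence $a_i$ is an odd
integer.

The Cartan integers $c_{ij}=\alpha_i^\vee(\alpha_j)$ and
$c'_{ij}=\beta_i^\vee(\beta_j)$ satisfy $a_ic'_{ij}=a_jc_{ij}$, so
\[
 c'_{ij}c'_{ji}=c_{ij}c_{ji},\qquad c'_{ij}\equiv c_{ij}\pmod2.
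\]
By the first equality the two Dynkin diagrams have the same edges, with the
same multiplicities. By the congruence each double edge points the same way
in both. A triple edge forms a whole component of type $G_2$, whichever way
it points. Thus $\Phi_X\cong\Phi_F$, and $X\cong F$.

Finally, a homotopy equivalence $X\to F$ preserves the dimension and the
second Betti number and has degree $\pm1$. This proves the last assertion
of the theorem.
\end{proof}

\begin{remark}
A reader willing to quote \cite[Theorem~1.2]{OSWW} can deduce
Theorem~\ref{thm:recognition} from Proposition~\ref{prop:fibration} and
omit Lemma~\ref{lem:symbol} and the degeneration. These are included so
that the proof rests only on classical results.
\end{remark}

\end{document}
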